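\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tem}{Theorem}
\newcommand{\Cbar}{\overline{\mathbb C}}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Fuchsian Schottky groups are classical:\\ a proof from the defining curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Button proved that every Fuchsian Schottky group is classical on some set of
generators. We give a short proof which obtains the circles directly from the
Jordan curves defining the group, with no use of the quotient surface.
\end{abstract}

\section{Introduction}

Let $D_1,D'_1,\ldots,D_g,D'_g$, where $g\geq1$, be pairwise disjoint closed
discs in the Riemann sphere $\Cbar$, bounded by Jordan curves
$C_1,C'_1,\ldots,C_g,C'_g$. Suppose that for each $i$ a M\"obius
transformation $A_i$ takes the complement of $D_i$ onto the interior of
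$D'_i$. Then $G=\langle A_1,\ldots,A_g\rangle$ is called a Schottky group of
genus $g$. It is classical on $A_1,\ldots,A_g$ if the discs can be chosen
round, and it is Fuchsian if it lies in $PSL(2,\mathbb R)$.

Some Schottky groups are classical on no generating set, as Marden \cite{Mar}
proved, and Yamamoto \cite{Y} gave an explicit one. Button \cite{Bu} showed
that no such example is Fuchsian. He identifies the quotient of the upper half
plane by means of the classification of compact surfaces, and builds a model
group for each genus and number of holes. He then lifts a homeomorphism from
the model surface to obtain a fundamental domain, and finally straightens its
sides. One can dispense with the models by cutting the quotient surface into a
disc directly, but the cuts still have to come from the topology of that
surface; see \cite[Section 15.1]{Bo} for a textbook treatment. Recently Hou
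\cite[Theorem 6.4]{H2} has given another derivation, which allows orientation
reversing isometries. It rests on two much deeper results: Patterson's theorem
\cite{P} that the limit set has Hausdorff dimension less than one, and Hou's
classification \cite{H1} of Kleinian groups with this property.

Our observation is that the cuts are already supplied by the hypothesis: they
can be found among the arcs in which the translates of the $C_i$ meet the upper
half plane. We use this to show the following.

\medskip
\noindent({\bf 1})\quad Every Fuchsian Schottky group of genus $g$ is
classical on some set of $g$ hyperbolic generators. This is Button's theorem.

\medskip
\noindent({\bf 2})\quad If $C_1,\ldots,C_g$ are smooth and cross the extended
real axis transversely in $2N$ points altogether, then these generators can be
taken to be words of length at most $2(N-g)+1$ in the original ones.

\medskip
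The proof needs no classification or triangulation of surfaces, no model
groups, no covering space theory and no hyperbolic metric. Two of its
ingredients are borrowed. Replacing arcs by circles with the same endpoints is
also the last step in \cite{Bu}. Reading off generators from a connected set of
orbit representatives is the familiar argument that a group acting freely on a
tree is free \cite[Section I.3]{S}, and it is used in \cite{H2} to assemble
paired round balls for groups of small Hausdorff dimension. Both are carried
out in full below.

\section{Proof of Main Theorem}

Write $F$ for the complement of the $2g$ discs, and $\Omega$ for the ordinary
set of $G$, on which $G$ acts properly discontinuously. We use two basic
properties shared by all Schottky groups, classical or not (see
\cite[Section X.H]{Mas}).

\begin{itemize}
\item[(a)] $G$ is discrete and free on $A_1,\ldots,A_g$, and each element other
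than the identity is loxodromic or hyperbolic.
\item[(b)] $F$ is a fundamental domain. Precisely, the open sets $h(F)$ and the
curves $h(C_i)$, for $h\in G$ and $1\leq i\leq g$, are pairwise disjoint and
have union $\Omega$.
\end{itemize}

If $G$ is Fuchsian then it preserves the upper half plane $U$ and its boundary
circle $\Rbar$. By (a) we then have $U\subseteq\Omega$, and each element other
than the identity is hyperbolic, with its fixed points on $\Rbar$.

In outline, the curves $h(C_i)$ cut $U$ into tiles, which $G$ permutes freely.
We join adjacent tiles for as long as we can without using two from the same
orbit. The arcs around the resulting region are paired by elements of $G$ and
cut off disjoint intervals of $\Rbar$, and the round discs on these intervals
are the ones we want.

\begin{tem}[Button]
Every Fuchsian Schottky group $G$ of genus $g$ is classical on some set of $g$
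hyperbolic generators.
\end{tem}

\begin{proof}
We may assume that the defining curves are smooth and transverse to $\Rbar$.
Indeed, let $\phi_i$ map the unit disc conformally onto the interior of $D_i$.
Replace $D_i$ by $\phi_i(\{|z|\leq r\})$, and $D'_i$ by
$A_i(\Cbar\setminus\phi_i(\{|z|<r\}))$. The latter compact sets decrease to
$D'_i$ as $r$ increases to $1$, so the $2g$ discs remain disjoint for $r$ near
$1$. By Sard's theorem we can choose $r^2$ to be a regular value of
$|\phi_i^{-1}|^2$ restricted to $\Rbar$. The new $C_i$ is then transverse to
$\Rbar$, and hence so is $C'_i=A_i(C_i)$.

\medskip
\emph{Cutting.}\quad The curve $C_i$ meets $\Rbar$, because it separates the
fixed points of $A_i$. So $C_i\cap U$ consists of finitely many arcs, each
joining two points of $\Rbar$ and dividing $U$ in two. From now on an
\emph{arc} means a component of some $h(C_i)\cap U$, and a \emph{tile} means a
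component of the complement in $U$ of all the arcs. By (b) and transversality,
distinct arcs are disjoint and have no common endpoint. By proper
discontinuity, a compact subset of $U$ meets only finitely many arcs. Thus each
arc borders exactly two tiles, one on either side, which we call
\emph{adjacent}. As $U$ is connected, any two tiles are joined by a finite
chain of adjacent tiles.

By (b) each tile lies in $h(F)$ for exactly one $h\in G$, so only the identity
can map a tile to itself. The tiles in $F$ are bordered only by the finitely
many arcs in $\partial F$. Hence there are finitely many orbits of tiles, and
each tile is bordered by finitely many arcs.

\medskip
\emph{Joining.}\quad Start with one tile in $F$. For as long as possible, add a
tile which is adjacent to one already chosen and lies in an orbit not yet used.
The process ends with a finite set $\T$ of tiles. Since these lie in distinct
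orbits and have trivial stabilisers,
\[
\text{the sets of tiles $h(\T)$, for $h\in G$, are pairwise disjoint.}
\tag{$*$}
\]

Call an arc $L$ \emph{outer} if exactly one of its two tiles belongs to $\T$.
The other tile could not be added, so it belongs to $B_L(\T)$ for some
$B_L\neq1$ in $G$, which is unique by $(*)$. The arc $L'=B_L^{-1}(L)$ then lies
between a tile of $B_L^{-1}(\T)$ and a tile of $\T$. It is therefore outer,
with $B_{L'}=B_L^{-1}$ and $L''=L$. Moreover $L'\neq L$, because $G$ has no
element of order two. So the outer arcs fall into finitely many pairs
$L_1,L'_1,\ldots,L_k,L'_k$. Put $B_j=B_{L_j}$.

These elements generate $G$. For let $H=\langle B_1,\ldots,B_k\rangle$. The set
of tiles $\bigcup_{h\in H}h(\T)$ is invariant under $H$ and contains every tile
adjacent to a member of $\T$. It is thus closed under adjacency, and so
contains every tile. By $(*)$ this forces $H=G$.

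\medskip
\emph{Rounding.}\quad Let $L$ be an outer arc. The tiles of $\T$ are joined to
one another without crossing $L$, so they all lie on the same side of it. Let
$I_L$ be the closed interval of $\Rbar$ which $L$ cuts off on the other side.
Any other outer arc $M$ borders a tile of $\T$, so it lies on the same side of
$L$ as $\T$. Having no endpoint in common with $L$, it has both endpoints
outside $I_L$. In the same way $L$ has both endpoints outside $I_M$, and
therefore
\[ I_L\cap I_M=\emptyset. \]
Also $B_L$ takes the side of $L'$ containing $\T$ to the side of $L$ containing
$B_L(\T)$, which is the side away from $\T$. Hence $B_L$ maps
$\Rbar\setminus I_{L'}$ onto the interior of $I_L$.

Let $E_L$ be the closed round disc in $\Cbar$ which has boundary orthogonal to
$\Rbar$ and meets $\Rbar$ in $I_L$. These $2k$ discs are pairwise disjoint,
since the intervals are. As $B_L$ preserves $\Rbar$, circles and angles, it
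maps the complement of $E_{L'}$ onto the interior of $E_L$. Thus $G$ is a
classical Schottky group on the hyperbolic generators $B_1,\ldots,B_k$. By (a)
it is free of rank $k$ as well as of rank $g$, so $k=g$.
\end{proof}

\section{Proof of Second Theorem}

A change of generators cannot always be avoided, as an example in
\cite[Theorem 3]{Bu} shows. By counting arcs in the proof above we can bound
how large a change is needed.

\begin{tem}
Let $G$ be a Fuchsian Schottky group on $A_1,\ldots,A_g$, with smooth curves
$C_1,\ldots,C_g$ that are transverse to $\Rbar$ and meet it in $2N$ points
altogether. Then $G$ is classical on generators of word length at most
$2(N-g)+1$ in the $A_i^{\pm1}$. In particular, $G$ is classical on
$A_1,\ldots,A_g$ if and only if such curves can be chosen with $N=g$.
\end{tem}

\begin{proof}
Carry out the construction with the given curves, so that there are $N$ orbits
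of arcs. Call an arc \emph{inner} if both of its tiles belong to $\T$. Suppose
that $h\neq1$ and that the arcs $L$ and $h^{-1}(L)$ both border tiles of $\T$.
Then $L$ lies between a tile of $\T$ and a tile of $h(\T)$, so by $(*)$ it is
outer, $h=B_L$ and $h^{-1}(L)=L'$. Hence the inner arcs and $L_1,\ldots,L_g$
all lie in different orbits, and there are at most $N-g$ inner arcs.

Let $T\subseteq F$ be the first tile chosen. We can pass from $T$ to $B_j(T)$
by crossing at most $N-g$ arcs within $\T$, then $L_j$, and then at most $N-g$
arcs within $B_j(\T)$. Each crossing leads from some $h(F)$ into some
$hA_i^{\pm1}(F)$. We begin in $F$ and end in $B_j(F)$, so by (b) the word
length of $B_j$ is at most $2(N-g)+1$.

If $N=g$ then the free generators $B_j$ have length one, so they are the $A_i$
up to order and inversion, and $G$ is classical on the $A_i$. Conversely,
suppose that each $C_i$ is a circle. It separates two points of $\Rbar$, namely
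the fixed points of $A_i$, so it crosses $\Rbar$ transversely in exactly two
points. Thus $N=g$.
\end{proof}

\end{document}
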